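# The Worst-Case Mean Wait in the GI/GI/1 Queue Given Two Moments: Exact Values and an Arithmetic Obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest steady-state mean wait of a GI/GI/1 queue with given input means and variances has been sought since Kingman's bound of 1962. It has long been conjectured to come from two-point interarrival times with an atom at zero, combined with service times that are constant apart from a rare, very large value. We prove that the conjectured value is exact, for every service variance, on parameter sets of positive measure. These sets have density one in light traffic, for each interarrival variance. They also have density one at low interarrival variability, for each traffic intensity not of the form $k/(k+1)$. Nevertheless, the set on which the conjecture holds is nowhere dense. The deciding factor is a Diophantine condition, for which we give necessary and sufficient versions that differ by a polynomial factor. The proofs differentiate the mean wait along mixtures of input distributions and analyze the points at which the Frank–Wolfe gap vanishes.

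## 1. Introduction

Queueing models are often specified only through the means and variances of their inputs. One then wants to know how large the mean wait can be. Consider a first-come-first-served GI/GI/1 queue with interarrival time $U\sim F$, service time $V\sim G$ and steady-state wait $W$. The *extremal queue problem* asks for

$$
w^*(\rho,\sigma,\tau)=\sup\{EW:\ EU=1,\ \operatorname{Var}U=\sigma^2,\ EV=\rho,\ \operatorname{Var}V=\tau^2\},\tag{1}
$$

where $0<\rho<1$, $\sigma>0$, $\tau\ge0$, and $F,G$ are distributions on $[0,\infty)$. Throughout,

$$d=1-\rho,\qquad b=1+\sigma^2,\qquad p=1/b,\qquad q=1-p .$$

**Example 1 (Classical bounds).** Kingman (1962) proved $w^*\le(\sigma^2+\tau^2)/(2d)$. Daley (1977) improved this to $(\rho(2-\rho)\sigma^2+\tau^2)/(2d)$. Neither result identifies $w^*$.

**Example 2 (The two-point candidate).** Let $F_0$ put mass $q$ at $0$ and mass $p$ at $b$. With interarrival law $F_0$ and constant service time $\rho$, Spitzer's identity gives the mean wait

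$$
w_0=\sum_{n\ge1}\frac1n\sum_{j=0}^n\pi_{n,j}\,\Delta_{n,j}^+,\qquad \pi_{n,j}=\binom nj p^jq^{n-j},\qquad \Delta_{n,j}=n\rho-jb .
$$

The terms with $j=0$ show that $w_0\ge\rho\sigma^2$. Supplying the service variance through a vanishing mass at a very large value adds $\tau^2/(2d)$ in the limit. The conjectured solution of (1), formulated in detail by Chen and Whitt (2020, 2021) following Daley, Kreinin and Trengove (1992), is

$$
w^*(\rho,\sigma,\tau)=w_0+\frac{\tau^2}{2d}.\tag{2}
$$

Our method comes from Ghosh and Lam (2019). They treat input distributions as decision variables, differentiate along mixtures to obtain an influence function, and measure stationarity by the Frank–Wolfe (FW) gap of the linearized problem. They use this to compute finite-horizon bounds by simulation. We apply it analytically, in steady state, at an unknown global maximizer.

### 1.1. Our Contributions

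We prove that (2) is exact, simultaneously for all $\tau$, in two regimes whenever the numbers $\Delta_{n,j}$ are not abnormally small (Theorem 1). The excluded parameters have measure smaller than any power of the small parameter, and so does the error in (2) at those parameters. We know of no earlier result that identifies $w^*$ at any point with $\sigma>0$.

We also show that a condition of this kind is necessary at every parameter value (Theorem 2). Thus (2) holds on a nowhere dense set of positive measure along each line covered by Theorem 1.

We do not determine $w^*$ for all parameters, and the ranges of the two regimes are not explicit.

### 1.2. Literature Review

Extremal inputs for the GI/M/1 queue were found by Rolski (1972), Eckberg (1977) and Whitt (1984). The link between the mean wait and idle periods goes back to Marshall (1968). Van Eekelen, den Hertog and van Leeuwaarden (2022) solve the analogue of (1) with mean absolute deviation in place of variance. They describe (1) as one of the longest-standing problems in the field.

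The closest work in method is Chen and Whitt (2022), who apply Gateaux derivatives and the FW method to the transient mean wait with bounded supports. A recent preprint (arXiv:2612.14595) re-examines (2) and the service-side conjecture behind it. We have seen only part of that preprint, and we claim no priority for the existence of parameters at which (2) fails.

Our proofs borrow Daley's rare-service limit and his monotonicity argument for truncated variables. They also use the quadratic majorant of Scarf (1958) and the overshoot calculation of Lorden (1970).

## 2. Formulation and Assumptions

Let $X=V-U$, let $S_n$ be the random walk with increments distributed as $X$, and let $W=\sup_{n\ge0}S_n$. When $U,V,W$ appear together they are independent. Put $T=W+V$ and $Y=(U-T)^+$.

We use the following standard facts for walks with mean increment $-d<0$ and finite variance (Feller 1971; Asmussen 2003).

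- **(F1)** $W\overset{d}{=}(W+X)^+$, $EY=d$, and $2d\,EW=EX^2-EY^2$.
- **(F2)** $EW=\sum_{n\ge1}n^{-1}ES_n^+$.
- **(F3)** At an independent geometric time, the walk is distributed as the sum of independent copies of its running maximum and its running minimum at that time.
- **(F4)** If the increments converge weakly, with bounded second moments and a negative limiting mean, then the maxima $W$ converge weakly.

Define the penalized objective and the uncertainty set

$$
J(F,G)=EW-\frac{\operatorname{Var}V}{2d},\qquad 
\mathcal U=\{(F,G):EU=1,\ EU^2\le b,\ EV=\rho,\ \operatorname{Var}V\le\tau^2\}.
$$

**Lemma 1.** *The set $\mathcal U$ is weakly compact, $J$ is weakly continuous on it, and $w^*=\tau^2/(2d)+\max_{\mathcal U}J$.*

Hence (2) says that $(F_0,\delta_\rho)$ maximizes $J$. Our positive results concern two regimes.

**Assumption 1.** One of the following holds, with a small parameter $h$.

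- **(L)** $\sigma>0$ is fixed and $h=\rho\downarrow0$.
- **(R)** $\rho$ is fixed, $1/d$ is not an integer, and $h=\sigma^2\downarrow0$.

All $O(\cdot)$ and $o(\cdot)$ terms refer to $h\downarrow0$. They may depend on the fixed parameter, but never on $\tau$ or on the choice of maximizer.

Let

$$\mathcal N=\{(n,j):n,j\ge1,\ |\Delta_{n,j}|\le n\rho d/2\}.$$

Call $(n,j)\in\mathcal N$ *resonant* if $|\Delta_{n,j}|<n^5\pi_{n,j}$.

**Assumption 2.** No pair in $\mathcal N$ is resonant.

## 3. Performance Guarantees

**Theorem 1.** *In either regime of Assumption 1 there is $h_0>0$, depending only on the fixed parameter, for which the following hold.*

1. *If $h<h_0$ and Assumption 2 holds, then (2) holds for every $\tau\ge0$. Every maximizing sequence in (1) converges weakly to $(F_0,\delta_\rho)$.*
2. *For every $k$, the set of $h\in(0,r)$ at which Assumption 2 fails has Lebesgue measure $O(r^k)$ as $r\downarrow0$.*
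3. *With or without Assumption 2, for every $k$ and uniformly in $\tau$,*
$$0\le w^*-w_0-\frac{\tau^2}{2d}=O(h^k).$$

**Theorem 2.** *Let $\rho\in(0,1)$ and $\sigma>0$ be arbitrary. If (2) holds for some $\tau\ge0$, then*

$$
|\Delta_{n,j}|\ge\frac d8\,\pi_{n-1,j-1}\qquad\text{for all }n\ge j\ge1.\tag{3}
$$

**Corollary 1.** *Fix $\sigma>0$. The set of $\rho$ at which (2) holds for all $\tau$ is nowhere dense, and it has Lebesgue density one at $\rho=0$. For fixed $\rho$ with $1/(1-\rho)\notin\mathbb N$, the same is true of the corresponding set of $\sigma^2$, at $\sigma^2=0$.*

Proofs are in the Appendix. We make three remarks.

1. On $\mathcal N$ we have $\pi_{n-1,j-1}=(jb/n)\pi_{n,j}\ge\rho\pi_{n,j}/2$. So $|\Delta_{n,j}|\ge(\rho d/16)\pi_{n,j}$ is necessary for (2), while $|\Delta_{n,j}|\ge n^5\pi_{n,j}$ is sufficient in the two regimes.
2. By (3), formula (2) fails whenever $(1+\sigma^2)/\rho$ is rational. In particular it fails at all parameters given by finite decimals, although by part 3 of Theorem 1 the error can be very small.
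3. The mechanism is a competition between a linear gain and a quadratic cost. With probability $\pi_{n,j}$ the candidate walk sits at $\Delta_{n,j}$. If this point is close to the kink of $x^+$, input noise of size $\epsilon$ gains order $\pi_{n,j}\epsilon$ and costs order $\epsilon^2$.

## 4. Influence Functions and the Frank–Wolfe Gap

For real $x$, let

$$N(x)=\min\{n\ge0:x+S_n\le0\},\qquad \zeta(x)=-(x+S_{N(x)}),\qquad z(x)=E\zeta(x).$$

Thus $\zeta(x)$ is the next idle period when the queue starts from level $x$. By Wald's identity,

$$y(x):=x+z(x)=d\,EN(x).$$

The function $y$ is nondecreasing, vanishes on $(-\infty,0]$, and is at least $d$ on $(0,\infty)$. Lorden's inequality states that $z(x)\le E(X^-)^2/d$ for $x>0$. On $\mathcal U$ it gives

$$
0\le y(x)-y(x')\le x-x'+b/d\qquad(x'\le x).\tag{4}
$$

Define

$$
g(u)=Ey(T-u),\quad \iota(v)=Ez(W+v-U),\quad \Phi(u)=-\int_0^ug,\quad \Psi(v)=\int_0^v\iota,\quad \kappa=\frac{EY^2}{2d}.
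$$

**Lemma 2.** *Let $(F,G)$ and $(\tilde F,\tilde G)$ belong to $\mathcal U$. The right derivatives of $J$ at $\epsilon=0$ along $((1-\epsilon)F+\epsilon\tilde F,\,G)$ and $(F,\,(1-\epsilon)G+\epsilon\tilde G)$ are, respectively,*

$$\frac1d\int\Phi\,d(\tilde F-F)\qquad\text{and}\qquad\frac1d\int\Psi\,d(\tilde G-G).$$

*Moreover,*

$$
\int_0^xz\le\kappa x+\kappa^2/2\quad(x\ge0),\qquad\qquad Ey(W+x)=d\sum_{n\ge0}P(S_n+x>0).\tag{5}
$$

The FW gap at $(F,G)$ is the supremum over $\mathcal U$ of the sum of these two derivatives. It is zero at a maximizer, and this restricts the supports.

**Proposition 1.** *Let $(F,G)$ maximize $J$ on $\mathcal U$, and let $u_1>0$ belong to $\operatorname{supp}F$. There is $\lambda\ge0$ such that*

$$
D(u):=\int_u^{u_1}\big(g(s)-g(u_1)\big)\,ds\le\lambda(u-u_1)^2\quad(u\ge0),\ \text{ with equality on }\operatorname{supp}F.\tag{6}
$$

*At every positive $u\in\operatorname{supp}F$, the function $g$ is continuous and*

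$$
g(u)-g(u_1)=2\lambda(u_1-u).\tag{7}
$$

*If $v_1<v<v_2$ and $v_1,v_2\in\operatorname{supp}G$, then*

$$
\frac1{v-v_1}\int_{v_1}^v\iota\ \le\ \frac1{v_2-v}\int_v^{v_2}\iota .\tag{8}
$$

## 5. Worst-Case Input Distributions

The first step turns Proposition 1 into almost sure bounds on the worst-case inputs. It excludes all large service times and all small positive interarrival times, however rare they are.

**Proposition 2.** *Under Assumption 1 there is $\eta=o(1)$ such that every maximizer of $J$ satisfies, almost surely,*

$$|V-\rho|\le\eta\rho,\qquad\text{and}\qquad |U-b|\le\eta\ \text{ on }\{U>0\}.$$

The second step compares such a pair with the candidate, term by term in (F2). Let

$$\mathcal T=\{(n,j):n,j\ge1,\ jb\le n\rho(1+d/2)\}\supset\mathcal N,$$

and define

$$
\Lambda=\sum_{\mathcal T}\pi_{n,j},\qquad A=\sum_{\substack{(n,j)\in\mathcal N\\ \text{not resonant}}}\frac{n\,\pi_{n,j}}{|\Delta_{n,j}|},\qquad \Theta=\sum_{\substack{(n,j)\in\mathcal N\\ \text{resonant}}}\pi_{n,j}.
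$$

**Proposition 3.** *Let $(F,G)\in\mathcal U$ satisfy the bounds of Proposition 2 with $\eta\le d/6$. Put*

$$\alpha=E[b-U\mid U>0],\qquad \beta=E[(U-b)^2\mid U>0],\qquad\gamma=\operatorname{Var}V.$$

*Then $\beta\le b\alpha$, and*

$$
J-w_0\le-\frac{\gamma}{2d}-\Big(\frac{\rho}{b^2}-\Lambda\Big)\alpha+\frac A4(\gamma+\beta)+\Theta(\sqrt\gamma+\sqrt\beta).\tag{9}
$$

**Lemma 3.** *Under Assumption 1, $\Lambda=o(\rho)$, $A=o(\rho)$, and $\Theta=O(h^k)$ for every $k$. Part 2 of Theorem 1 also holds.*

## 6. Conclusion

In both regimes the two-point formula solves the extremal queue problem outside a set of very small measure, while an open dense set of parameters violates it. We leave three questions open. The first is to find explicit ranges for $h_0$. The second is the behavior of (2) at $\rho=k/(k+1)$ for small $\sigma$, where Step 2 of the proof of Proposition 2 degenerates. The third is whether (2) holds anywhere in heavy traffic when $\sigma$ is fixed.

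## Appendix: Technical Proofs

### Proof of Lemma 1

Bounded second moments give compactness. By (F1),

$$
2dJ=\operatorname{Var}U-\operatorname{Var}Y=E[U^2-Y^2]-1+d^2.\tag{10}
$$

We have $0\le U^2-Y^2\le\min(U^2,2UT)$. The contribution of $\{U>K\}$ is therefore at most $2b\,ET/K$, and $ET$ is bounded on $\mathcal U$ by Kingman's bound. Continuity now follows from (F4).

Every pair in $\mathcal U$ is a weak limit of pairs with the same means and with variances exactly $\sigma^2$ and $\tau^2$. To see this, add a distant atom of vanishing mass that carries the missing variance, and rescale the rest to preserve the mean. On pairs with these exact variances, $EW=J+\tau^2/(2d)$. ∎

### Proof of Lemma 2

Let $I_1,I_2,\dots$ be the weak descending ladder heights of the walk, taken with positive sign. Regeneration gives $EI_1^2/EI_1=EY^2/EY=2\kappa$. Put

$$\chi(x)=E\zeta(x)^2-2\kappa E\zeta(x).$$

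For $x>0$, let $L$ be the first index with $I_1+\dots+I_L\ge x$. Then

$$\int_0^x\zeta=\tfrac12\sum_{i\le L}I_i^2-\tfrac12\zeta(x)^2,\qquad \sum_{i\le L}I_i=x+\zeta(x).$$

Wald's identity yields

$$
\chi(x)=2\kappa x-2\int_0^xz .\tag{11}
$$

For $x\le0$, (11) is immediate. Since $\chi\ge-\kappa^2$, the first part of (5) follows. By Lorden's inequality, $\chi$ is Lipschitz on $[0,\infty)$.

The Markov property gives $E\chi(w+X)=\chi(w)$ for $w>0$. This also holds at $w=0$, because $EI_1^2-2\kappa EI_1=0$. In addition,

$$\chi(x)=\chi(x^+)+(x^-)^2-2\kappa x^-.$$

Let $\mu$ be the law of $X$. Let $\tilde\mu$ be another law with mean $-d$ and finite variance, and put $\mu_\epsilon=(1-\epsilon)\mu+\epsilon\tilde\mu$. Denote the variables of the $\mu_\epsilon$-queue by $W_\epsilon,X_\epsilon,Y_\epsilon$. The preceding identities and (F1) give

$$E\chi(W_\epsilon+X_\epsilon)=E\chi(W_\epsilon)+EY_\epsilon^2-2\kappa d,\qquad E\chi(W_\epsilon+X)=E\chi(W_\epsilon).$$

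Subtracting,

$$EY_\epsilon^2-EY^2=\epsilon\,E\int\chi(W_\epsilon+x)\,(\tilde\mu-\mu)(dx).$$

The inner integral is a bounded continuous function of $W_\epsilon$, because $|\chi(w+x)-\chi(w)|\le C(1+x^2)$ uniformly in $w\ge0$. By (F4) and (F1),

$$\frac{d}{d\epsilon}EW_\epsilon\Big|_{0+}=\frac1{2d}\int\big(x^2-E\chi(W+x)\big)(\tilde\mu-\mu)(dx).$$

By (11), the integrand has derivative $2Ey(W+x)$ plus a constant. Affine terms integrate to zero against $\tilde\mu-\mu$.

Substituting $x=V-u$ gives the derivative in $F$. For $G$, substitute $x=v-U$ and note that $Ey(W+v-U)=v+\iota(v)+\text{const}$. The term $v$ is cancelled by the derivative of $\operatorname{Var}V/(2d)$.

Finally, let $W^{(t)}$ be an independent copy of the maximum up to a geometric time with ratio $t<1$. By (F3),

$$\sum_nt^nP(S_n+x>0)=\sum_nt^nP\Big(W^{(t)}+x+\min_{i\le n}S_i>0\Big).$$

As $t\uparrow1$, the right side increases to $EN(W+x)$. This proves the second part of (5). ∎

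### Proof of Proposition 1

By Lemma 2, $F$ maximizes $\int\Phi\,d\tilde F$ subject to mean $1$ and second moment at most $b$. The value of this linear problem is concave in the two moment levels. It is finite near $(1,b)$ and nondecreasing in the second level.

A supergradient at $(1,b)$, tested against point masses, gives a quadratic $Q\ge\Phi$ on $[0,\infty)$. Its leading coefficient is some $\lambda\ge0$, and $\int(Q-\Phi)\,dF=0$. Hence $Q=\Phi$ on $\operatorname{supp}F$.

The function $\Phi$ is convex. At each positive contact point it is therefore differentiable, with $\Phi'=Q'$. This gives (6) and (7).

If $\tau=0$, then (8) is vacuous. Otherwise the same argument gives a convex quadratic majorant of $\Psi$ that touches it at $v_1$ and $v_2$. The slope of the chord of $\Psi$ on $[v_1,v]$ is at most that of the majorant. On $[v,v_2]$ it is at least that of the majorant. Convexity of the majorant gives (8). ∎

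### Proof of Proposition 2

It suffices to consider an arbitrary sequence $h\to0$, with arbitrary values of $\tau$ and arbitrary maximizers. We pass to subsequences freely. Note that $J\ge w_0\ge\rho\sigma^2$.

**Step 1: limits of the maximizers.**

*Regime (R).* By (10), $\operatorname{Var}Y\le\sigma^2$. So $Y\to d$ and $U\to1$ in $L^2$, and $T\to\rho$ in probability. Also $P(W=0)\ge P(Y>0)\to1$. Hence $W\to0$ and $V\to\rho$ in probability.

*Regime (L).* Let $M=\min(U,T)=U-Y$, so that $EM=\rho$. By (10),

$$E[2UM-M^2]\ge2\rho b-O(\rho^2).$$

For fixed $t$, the function $\min(u,t)/u$ is nonincreasing in $u$. Chebyshev's association inequality under the size-biased law $u\,F(du)$ gives $E[UM]\le EU^2\,EM\le\rho b$. Therefore

$$EM^2=O(\rho^2),\qquad E[UM]\ge\rho b-O(\rho^2).$$

Put $\bar T=\min(T,1/2)$. The Paley–Zygmund inequality gives $P(U\ge1/2)\ge1/(4b)$, and so $E\bar T^2=O(\rho^2)$. Moreover, $E[UM]\le E\bar T+b\,P(T>1/2)$. Thus, for each fixed $\varepsilon\in(0,1/2)$,

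$$
E\bar T^2=O(\rho^2),\qquad P(T>\varepsilon)=O(\rho^2),\qquad E[T;T\le\varepsilon]\ge\rho b-O(\rho^2).\tag{12}
$$

For $0\le t\le b/2$ and $u\ge0$, the function $k(t,u)=t(1-u/b)^2-(t-u)^+$ is nonnegative. Since $E(1-U/b)^2\le q$,

$$Ek(\bar T,U)\le(q-1)E\bar T+E\min(\bar T,U)\le\rho-E\bar T/b=O(\rho^2).$$

On $\{T\le\varepsilon\le U\}$ we have $k(\bar T,U)=T(1-U/b)^2$. By independence and (12), $E[(U-b)^2;U\ge\varepsilon]=O(\rho)$. Every weak limit of $F$ is therefore supported on $\{0,b\}$ and has mean one. So $F\to F_0$, while $W\to0$ and $V\to0$ in probability.

In both regimes we may choose $u_1\in\operatorname{supp}F$ with $u_1-b\to0$. We use this point in (6) and (7).

**Step 2: the interarrival law.**

*Regime (L).* Write $g=g_1+g_2$, where $g_1(u)=E[y(T-u);T\le1/4]$. The function $g_1$ is nonincreasing and vanishes on $[1/4,\infty)$. By (4) and (12),

$$|g_2(u)-g_2(u')|\le O(\rho^2)(1+|u-u'|).$$

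Since $y\ge d$ on $(0,\infty)$, we obtain

$$D(0)\ge d\,E[T;T\le1/4]-O(\rho^2).$$

Then (6) and (12) give $\lambda\ge c\rho$ for some fixed $c>0$.

If $u\ge1/4$ is a support point, (7) gives $2\lambda|u-u_1|\le O(\rho^2)(1+|u-u_1|)$. Hence $|u-u_1|=O(\rho)$.

Suppose that $u\in(0,1/4)$ is a support point. Put $t=u_1-u$, which eventually exceeds $0.7$. By (6) and (7),

$$\lambda t^2=\int_u^{1/4}g_1+O(\rho^2)\le\tfrac14g_1(u)+O(\rho^2)=\tfrac12\lambda t+O(\rho^2).$$

This contradicts $\lambda\ge c\rho$.

*Regime (R).* Let $x>0$ not be a multiple of $d$. By Step 1, $\zeta(x)\to d\lceil x/d\rceil-x$ in probability. The overshoot is at most the last interarrival time, so Wald's identity gives

$$E[\zeta(x);\zeta(x)>2]\le EN(x)\,E[U;U>2]\to0.$$

Thus $y$ converges to $y_\infty(x)=d\lceil x^+/d\rceil$ at all continuity points of $y_\infty$.

Now use monotonicity, (4), and $T\to\rho$. If $u\to u_\infty$ and $y_\infty$ is continuous at $\rho-u_\infty$, then $g(u)-g(u_1)\to y_\infty(\rho-u_\infty)$. By bounded convergence, whenever $u\to u_\infty<\infty$,

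$$D(u)\to D_\infty(u_\infty),\qquad D_\infty(u):=d\sum_{i\ge1}(1-u-id)^+ .$$

In particular, (6) at $u=0$ gives $\liminf\lambda\ge D_\infty(0)>0$.

For support points $u\ge(1+\rho)/2$, (4) and (7) give

$$2\lambda|u-u_1|\le P\big(T>(1+\rho)/2\big)\,\big(|u-u_1|+b/d\big).$$

So all these points converge to $1$, uniformly.

Suppose there are support points $u\in(0,(1+\rho)/2)$, with $u\to u_\infty$. Equality in (6) gives $\lambda\to d\,f(1-u_\infty)$, where

$$f(t)=t^{-2}\sum_{i\ge1}(t-id)^+.$$

The function $f$ vanishes on $(0,d]$. On $(Kd,(K+1)d)$, for $K\ge1$, its derivative is $K((K+1)d-t)/t^3>0$. So $f(t)<f(1)$ for $t<1$. Since $\liminf\lambda\ge d\,f(1)$, we must have $u_\infty=0$ and $\lambda\to D_\infty(0)$.

Because $1/d$ is not an integer, $y_\infty$ is continuous at $\rho$. Passing to the limit in (7) gives $y_\infty(\rho)=2D_\infty(0)$. But with $K=\lfloor1/d\rfloor$,

$$y_\infty(\rho)=dK,\qquad 2D_\infty(0)=dK\big(2-d(K+1)\big)<dK,$$

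which is a contradiction.

In both regimes, then, $|U-b|=o(1)$ uniformly on $\{U>0\}$. In particular, $U\le b+1$, and $0\le\zeta(x)\le b+1$ for all $x\ge-(b+1)$.

**Step 3: the service law.**

Let $(\rho_\infty,\ell)=(0,b)$ in regime (L), and $(\rho_\infty,\ell)=(\rho,d)$ in regime (R). The limiting increments take values in $\{0,-\ell\}$.

Define $\omega(x)=\ell-x$ for $x\le\ell$, and extend it by $\omega(x+\ell)=\omega(x)$ for $x>0$. By Step 1 and bounded convergence, $\iota(v)\to\omega(v-\rho_\infty)$ for almost every $v\ge0$, boundedly. Also $\kappa\to\ell/2$.

Split according to whether $W\le1$, and use the first part of (5) on that event. For $0\le v<v_2$ this gives

$$
\int_v^{v_2}\iota\le(\kappa+o(1))\,v_2+O(1).\tag{13}
$$

Choose $v_1\in\operatorname{supp}G$ with $v_1\to\rho_\infty$. Suppose that other support points $v_2$ satisfy $v_2-\rho_\infty\to x\ne0$, where $x=\infty$ is allowed.

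If $x<0$, apply (8) to these two points and their midpoint. The limit contradicts the strict decrease of $\omega$ on $[x,0]$.

If $x>0$, fix $0<\varepsilon<\min(x,\ell/4)$ and take $v=\rho_\infty+\varepsilon$. The left side of (8) tends to $\ell-\varepsilon/2$. We show that the right side is smaller in the limit.

- If $x=\infty$, its limit superior is at most $\ell/2$, by (13).
- If $x\le\ell$, its limit is less than $\ell-\varepsilon$.
- If $\ell<x<\infty$, integrate $\omega-(\ell-\varepsilon/2)$ over $[\varepsilon,x]$. The interval $[\varepsilon,\ell]$ contributes $-\ell(\ell-\varepsilon)/2$. Each later full period contributes a negative amount. A final partial period contributes at most $\varepsilon^2/8$. The total is negative.

Each case contradicts (8). Hence $|V-\rho|=o(1)$ uniformly, which finishes regime (R).

In regime (L) we need a finer bound. Eventually $V\le1/4$, so $EV^2=O(\rho^2)$ by (12). Follow the path $W+v-U+S_n$ up to the first positive interarrival time $U'$, which may be $U$ itself. Let $B$ be the sum of the service times added along the way.

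The number of summands in $B$ is geometric, has success probability at least $1/(b+1)$, and is independent of the service times. So $EB^2=O(\rho^2)$. The event $\{W\le1/4,\ B\le1/4\}$ therefore has probability $1-O(\rho^2)$.

On this event the overshoot equals $U'-W-B-v$ for every $v\in(0,1/4]$. Off this event it is bounded. Consequently

$$\iota(v)=C_0-v+O(\rho^2)\qquad\text{uniformly on }(0,1/4],$$

with $C_0$ independent of $v$. Applying (8) at a midpoint shows that $\operatorname{supp}G$ has diameter $O(\rho^2)$. Thus $|V-\rho|=O(\rho^2)$. ∎

### Proof of Proposition 3

Let $\theta=P(U>0)$. The moment constraints give $\theta(b-\alpha)=1$ and $\theta(\beta-b\alpha)=EU^2-b\le0$. Hence

$$\beta\le b\alpha,\qquad\theta\ge p+\alpha/b^2.$$

Let $K_n$ count the positive interarrival times among the first $n$, and write

$$S_n=\Delta_{n,K_n}+R_n,\qquad R_n=\sum_{i\le n}(V_i-\rho)+\sum_{i\le n}(b-U_i)\mathbf 1\{U_i>0\}.$$

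Given $K_n=j$, the variable $R_n$ has mean $j\alpha$ and second moment at most $n\gamma+j^2\beta$. It also satisfies $|R_n|\le\eta(n\rho+j)$.

If $(n,j)\in\mathcal T$, then $j/n<p\le\theta$. The binomial probability of $j$ decreases in the success probability beyond $j/n$, so

$$
P(K_n=j)\le\pi_{n,j}\qquad\text{on }\mathcal T.\tag{14}
$$

In (F2), apply the inequality

$$(a+r)^+\le a^++r\mathbf 1\{a>0\}+(|r|-|a|)^+$$

with $a=\Delta_{n,K_n}$ and $r=R_n$. This produces three series.

*First series.* Each term $n^{-1}E\Delta_{n,K_n}^+$ is nonincreasing in $\theta$, and the term with $n=1$ equals $\rho(1-\theta)$. The series is therefore at most $w_0-\rho(\theta-p)\le w_0-\rho\alpha/b^2$.

*Second series.* It equals $\alpha\sum_nn^{-1}E[K_n;\,bK_n<n\rho]$. By (14), this is at most $\alpha\Lambda$.

*Third series.* A pair $(n,j)$ contributes only if $|\Delta_{n,j}|\le\eta(n\rho+j)$. This forces $1\le j\le2n\rho$. Then $|\Delta_{n,j}|\le3\eta n\rho\le n\rho d/2$, so $(n,j)\in\mathcal N$.

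For nonresonant pairs, use $(|r|-|a|)^+\le r^2/(4|a|)$. By (14), they contribute at most $A(\gamma+\beta)/4$.

For resonant pairs, use $(|r|-|a|)^+\le|r|$ and $E[|R_n|\mid K_n=j]\le n(\sqrt\gamma+\sqrt\beta)$. They contribute at most $\Theta(\sqrt\gamma+\sqrt\beta)$.

Adding the three bounds and subtracting $\gamma/(2d)$ gives (9). ∎

### Proof of Lemma 3

*Regime (L).* Let $\rho\le1/3$. Every $(n,j)\in\mathcal T$ has $n\ge2b/(3\rho)$ and $j\le np/2$. Chernoff's bound gives $\sum_{j\le np/2}\pi_{n,j}\le e^{-np/8}$. Hence

$$\Theta\le\Lambda=O(e^{-1/(12\rho)}).$$

Each term of $A$ is at most $n^{-4}$, and there are at most $n$ terms for each $n$. So $A=O(\rho^2)$.

The values of $\rho$ at which a given pair is resonant lie in an interval of length $2n^4\pi_{n,j}$. The resonant values in $(0,r)$ therefore have measure at most

$$\sum_{n\ge2b/(3r)}2n^4e^{-np/8}=O(e^{-1/(13r)}).$$

*Regime (R).* On $\mathcal T$, the integer $m=n-j$ satisfies $m\ge nd/2$. Thus

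$$
\pi_{n,j}\le2^nq^m\le(4^{1/d}\sigma^2)^m,\tag{15}
$$

and each $m\ge1$ occurs for at most $2m/d$ pairs. It follows that $\Lambda=O(\sigma^2)$.

For each fixed pair with $1\le j<n$, we claim that $\pi_{n,j}/|\Delta_{n,j}|\to0$. If $n\rho\ne j$, the denominator has a positive limit and the numerator tends to zero. If $n\rho=j$, then $m=nd\ge2$, because $1/d$ is not an integer. In that case $\pi_{n,j}=O(\sigma^4)$ and $|\Delta_{n,j}|=j\sigma^2$. The claim follows.

Fix $n_0$. By the claim, the terms of $A$ with $n\le n_0$ tend to zero. The remaining terms sum to at most $\sum_{n>n_0}n^{-3}$. Hence $A\to0$.

The claim also shows that, for small $\sigma$, no pair with $n\le n_0$ is resonant. Then (15) gives $\Theta=O(h^{n_0d/2})$.

Finally, the values $\sigma^2<r$ at which a given pair is resonant lie in an interval of length at most $2n^5(4^{1/d}r)^m$. Summing over the pairs with $n>n_0$ and $m\ge nd/2$ gives $O(r^{n_0d/2})$. Since $n_0$ is arbitrary, the lemma follows. ∎

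### Proof of Theorem 1

Take any maximizer of $J$. For small $h$, Propositions 2 and 3 apply. By Lemma 3, also $A\le1$ and $\Lambda+bA/4\le\rho/(2b^2)$. Using $\beta\le b\alpha$ in (9),

$$
0\le J-w_0\le-\frac\gamma4-\frac{\rho\alpha}{2b^2}+\Theta\big(\sqrt\gamma+\sqrt{b\alpha}\big)\le\Theta^2\Big(1+\frac{b^3}{2\rho}\Big).
$$

Part 3 follows from Lemmas 1 and 3. Part 2 is contained in Lemma 3.

Under Assumption 2 we have $\Theta=0$. This forces $\gamma=\alpha=\beta=0$, so $(F_0,\delta_\rho)$ is the unique maximizer. Lemma 1 then gives (2), and compactness and continuity give the convergence of maximizing sequences. ∎

### Proof of Theorem 2

If (2) holds, then $(F_0,\delta_\rho)$ maximizes $J$ by Lemma 1. Apply Proposition 1 with $u_1=b$. By (5),

$$g(u)=d\sum_{i\ge0}P(S_i+\rho>u).$$

The term $i=n-1$ shows that $g$ has a downward jump of size at least $d\,\pi_{n-1,j-1}$ at $b+\Delta$, where $\Delta=\Delta_{n,j}$. Since $g$ is continuous at $b$, we have $\Delta\ne0$.

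For this queue, $\zeta(x)\le b$ when $x>0$. Hence $g(0)-g(b)\le2b$. Equality in (6) at $u=0$ gives $\lambda b^2=D(0)\le2b^2$, so $\lambda\le2$.

If $|\Delta|>b/2$, then (3) is trivial. Otherwise, (6) at $u=b+2\Delta\ge0$ gives

$$d\,\pi_{n-1,j-1}|\Delta|\le D(b+2\Delta)\le8\Delta^2,$$

which is (3). ∎

### Proof of Corollary 1

If $b/\rho=n/j$ is rational, then $n>j$ and $\Delta_{n,j}=0$. Both sides of (3) are continuous in the parameters, so (3) fails throughout a neighborhood of this point. Such points are dense on every line with fixed $\rho$ or fixed $\sigma$. This proves nowhere density. The statements about Lebesgue density follow from parts 1 and 2 of Theorem 1. ∎
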